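\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Comod}{\mathbf{Comod}}
\newcommand{\SaYD}{\mathbf{SaYD}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sM}{$\sqrt{\mbox{Morita}}$}

\begin{document}
\title{Monoidal Morita invariance in Hopf-cyclic (co)homology}
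\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cyclic cohomology of a left Hopf algebroid, together with its
category of coefficients, depends only on the monoidal category of comodules.
Likewise, cyclic homology depends only on the monoidal category of modules. The
ground ring is arbitrary, and no flatness or second Hopf structure is assumed.
Hence both theories are invariant under base change along any \sM\ equivalence.
They transport coefficients in the same way for Morita contexts, and for all \sM\
equivalences over a field. In general they cannot: we construct \sM\ equivalent
algebras whose cyclic homologies differ in degree zero.
\end{abstract}
\keywords{Hopf algebroids; cyclic homology; monoidal equivalence; trace functors; descent}
\maketitle

\section{Introduction}

A left Hopf algebroid $(R,U)$ over a commutative ring $\kk$ has a cyclic homology
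$HC_\bullet(U,M)$ and a cyclic cohomology $HC^\bullet(U,M)$ \cite{KK}. The
coefficients $M$ range over the category $\SaYD(U)$ of stable anti
Yetter-Drinfel'd modules. El Kaoutit and Kowalzig \cite[Theorem A]{EK} proved that
neither theory changes when $R$ is replaced by a Morita equivalent algebra and $U$
and $M$ are transported along the Morita context. They point out that this
relation is narrow: for Hopf algebras and for commutative Hopf algebroids it is
just isomorphism.

There are three natural wider relations. One may ask for a monoidal equivalence of
module categories \cite{Sz}, or of comodule categories \cite{SchG,HS}. One may
also change the base along a \sM\ equivalence, that is, a monoidal equivalence of
bimodule categories \cite{Ta,SchM}. In this paper we settle the invariance problem
for all three. Throughout, $(R,U)$ and $(S,V)$ are arbitrary left Hopf algebroids
and all functors are $\kk$-linear.

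\begin{main}[The homology case]\label{A}
A monoidal equivalence $\Phi:{}_U\Mod\to{}_V\Mod$ induces an equivalence
$\Phi_*:\SaYD(U)\to\SaYD(V)$ and natural isomorphisms
\[
H_\bullet(U,M)\simeq H_\bullet(V,\Phi_*M),\qquad
HC_\bullet(U,M)\simeq HC_\bullet(V,\Phi_*M).
\]
\end{main}

\begin{main}[The cohomology case]\label{B}
A monoidal equivalence $\Psi:{}_U\Comod\to{}_V\Comod$ lifts to an equivalence
$\Psi_\sharp:\SaYD(U)\to\SaYD(V)$, and there are natural isomorphisms
\[
H^\bullet(U,M)\simeq H^\bullet(V,\Psi_\sharp M),\qquad
HC^\bullet(U,M)\simeq HC^\bullet(V,\Psi_\sharp M).
\]
\end{main}

These isomorphisms come from zigzags of quasi-isomorphisms of (co)cyclic modules,
so they extend to the periodic theories. The hypotheses of the two theorems cannot
be interchanged (Example~\ref{cross}). A \sM\ base change satisfies both. We say
that a \sM\ equivalence $F:{}_R\Mod_R\to{}_S\Mod_S$ \emph{preserves traces} if
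there is a natural isomorphism $FX/[S,FX]\simeq X/[R,X]$ compatible with the flips
$x\ot y\mapsto y\ot x$.

\begin{main}[\sM\ base change]\label{C}
Let $(S,\tilde U)$ be the base change of $(R,U)$ along a \sM\ equivalence $F$.
There are equivalences $F_*,F_\sharp:\SaYD(U)\to\SaYD(\tilde U)$ with
\[
HC_\bullet(U,M)\simeq HC_\bullet(\tilde U,F_*M),\qquad
HC^\bullet(U,M)\simeq HC^\bullet(\tilde U,F_\sharp M),
\]
and likewise for $H_\bullet$ and $H^\bullet$. One has $F_*\simeq F_\sharp$ for all
$U$ if and only if $F$ preserves traces.
\end{main}

Morita contexts preserve traces, and for them Theorem~\ref{C} is
\cite[Theorem A]{EK}. Over a field every \sM\ equivalence preserves traces
(Proposition~\ref{cases}). One would therefore expect the theorem of \cite{EK},
with one coefficient module for both theories, to hold for all \sM\ equivalences.
This is false.

\begin{main}\label{D}
There are a commutative $\FF_2$-algebra $\kk$ and \sM\ equivalent $\kk$-algebras
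$R$ and $S$ such that $HC_0(R)\not\simeq HC_0(S)$ as $\kk$-modules. No equivalence
$\SaYD(R^e)\to\SaYD(S^e)$ preserves both $HC_0$ and $HC^0$ up to natural
isomorphism.
\end{main}

Let us relate this to earlier work. The description of cyclic coefficients by
traces on monoidal categories goes back to \cite{Kal,HKS,KS}. Shapiro \cite{Sh}
proved Morita and $2$-Morita invariance of a derived cyclic cohomology for abelian
monoidal categories with enough projectives, in characteristic zero.
Theorem~\ref{A} adapts his comparison of projective objects over the unit, and is
the easy part of this paper. That method does not give Theorem~\ref{B}, because a
comodule category need not be abelian or have enough projectives. Kowalzig
\cite{Ko} described anti Yetter-Drinfel'd modules in terms of ${}_U\Comod$, under
projectivity assumptions and for $U$ both left and right Hopf. For flat
commutative Hopf algebroids, Morita theory is developed in \cite{Ho,EK2}.

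We prove Theorem~\ref{B} by joining $U$ and $V$ into one bialgebroid over
$R\times S$. The model is the theory of bi-Galois objects and cogroupoids of
Schauenburg \cite{SchG} and Bichon \cite{Bi}, including Bichon's transport of
Yetter-Drinfel'd modules. Han and Schauenburg \cite{HS} extended bi-Galois theory
to bialgebroids that are left and right Hopf and suitably flat, and conjectured
that it accounts for all monoidal equivalences of comodule categories. We do not
assume that $\Psi$ arises in this way. The main points are that the linking
bialgebroid is automatically left Hopf, and that an automatic purity property can
replace flatness. The example in Theorem~\ref{D} combines Zhang twists \cite{Zh}
with the twisted commutative algebras in characteristic two of \cite{Ve,Kau}.

\section{Preliminaries}

\subsection{Some conventions}
We use the conventions of \cite[\S2]{EK}. All bimodules are $\kk$-central, and
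monoidal functors are strong. We often omit summation signs and the base rings of
tensor products.

Let $(R,U)$ be a left bialgebroid with structure maps $s,t,\Delta,\eps$. A left
$U$-module $Z$ is an $R$-bimodule by $rzr'=s(r)t(r')z$, and a right $U$-module $N$
is one by $rnr'=nt(r)s(r')$. The category ${}_U\Mod$ is monoidal under $\ot_R$.
In particular, $t(r)u\ot x=u\ot rx$ in $U\ot_RX$.

A left comodule $X$, with coaction $\lambda(x)=x_{(-1)}\ot x_{(0)}$, is an
$R$-bimodule by $xr=\eps(x_{(-1)}s(r))x_{(0)}$. The category ${}_U\Comod$ is
monoidal under $\ot_R$, and
\begin{gather}
\lambda(rxr')=s(r)x_{(-1)}s(r')\ot x_{(0)},\qquad
x_{(-1)}t(r)\ot x_{(0)}=x_{(-1)}\ot x_{(0)}r,\label{co1}\\
\lambda(x\ot y)=x_{(-1)}y_{(-1)}\ot x_{(0)}\ot y_{(0)},\qquad
\lambda(1_R)=1\ot1.\label{co2}
\end{gather}
Colimits of comodules exist and are computed on the underlying modules. The
regular comodule $U$, on which $R$ acts through $s$ on both sides, is an algebra
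in ${}_U\Comod$.

\subsection{Left Hopf algebroids}
The bialgebroid $U$ is \emph{left Hopf} if the Galois map
\[
\beta_Z:U\ot_{R^o}Z\to U\ot_RZ,\qquad u\ot z\mapsto u_{(1)}\ot u_{(2)}z,
\]
is bijective for $Z=U$, and hence for every left $U$-module $Z$. In its source,
$ut(r)\ot z=u\ot t(r)z$. Put $u_+\ot u_-=\beta_U^{-1}(u\ot1)$. This sends
$s(r)t(r')$ to $s(r)\ot s(r')$, and by \cite[Prop.~3.7]{SchD}
\begin{align}
u_{+(1)}\ot u_{+(2)}u_-&=u\ot1,\label{S1}\\
u_{+(1)}\ot u_{+(2)}\ot u_-&=u_{(1)}\ot u_{(2)+}\ot u_{(2)-},\label{S2}\\
u_+\ot u_{-(1)}\ot u_{-(2)}&=u_{++}\ot u_-\ot u_{+-}.\label{S3}
\end{align}
For a right $U$-module $N$, the map $N\ot_U\beta_Z$ gives an isomorphism
\[
J_Z:Z\ot_RN\to N\ot_U(U\ot_RZ),\qquad z\ot n\mapsto n\ot(1\ot z).
\]
Right multiplication on $U$ thus gives a right $U$-action
$(z\ot n)\star u=u_-z\ot nu_+$ on $Z\ot_RN$, natural in $Z$.

\subsection{Stable anti Yetter-Drinfel'd modules}
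The Takeuchi product $U\times N\subseteq U\ot_RN$ consists of the sums with
$wt(r)\ot n=w\ot ns(r)$ for all $r$. Imposing the same condition at both tensor
signs defines $U\times U\times N$. These are right $U$-modules by
\[
(w\ot n)\cdot u=(wu_{(1)}\ot n)\star u_{(2)},\qquad
(w\ot w'\ot n)\cdot u=(wu_{(1)}\ot w'u_{(2)}\ot n)\star u_{(3)}.
\]
Indeed, $\star$ commutes with right multiplication on each factor $U$. The
Takeuchi conditions make the formulas independent of the representative of
$\Delta(u)$, and $\Delta$ is an algebra map into $U\times U$. Note that
\begin{equation}\label{bim}
(w\ot n)\cdot t(r)s(r')=s(r)ws(r')\ot n.
\end{equation}

\begin{lemma}\label{lin}
The map $\Delta\ot N:U\times N\to U\times U\times N$ is $U$-linear. If
$\iota:N'\to U\times N$ is $U$-linear, then so is
$U\ot\iota:U\times N'\to U\times U\times N$.
\end{lemma}
\begin{proof}
The first claim holds because $\Delta$ is multiplicative and $\star$ is natural.
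The second map is well defined by \eqref{bim}. Write $\iota(n')=w'\ot n$. By
\eqref{S2} and then \eqref{S3},
\[
u_-w\ot\iota(n')\cdot u_+
=u_{(2)-}w\ot\big((w'u_{(1)}\ot n)\star u_{(2)+}\big)
=(w\ot w'u_{(1)}\ot n)\star u_{(2)}.
\]
The left side is $(U\ot\iota)((w\ot n')\star u)$, and linearity follows.
\end{proof}

Let $M$ be a right module and a left comodule with the same underlying bimodule.
It is \emph{anti Yetter-Drinfel'd} (aYD) if $\lambda:M\to U\times M$ is
$U$-linear. By \eqref{S2} this is the usual condition
$\lambda(mu)=u_-m_{(-1)}u_{+(1)}\ot m_{(0)}u_{+(2)}$. It is \emph{stable} (SaYD)
if moreover $\varsigma(m):=m_{(0)}m_{(-1)}$ equals $m$ for all $m$.

\subsection{Cyclic (co)homology}
For $M\in\SaYD(U)$, the cyclic module of \cite{KK} is
$C_n(U,M)=M\ot_{R^o}U^{\ot_{R^o}n}$. On $m\ot u^1\ot\dots\ot u^n$, with $u^0=m$,
the face $d_0$ replaces $u^{n-1}\ot u^n$ by $u^{n-1}t(\eps(u^n))$. For $i\geq1$
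the face $d_i$ multiplies $u^{n-i}$ by $u^{n-i+1}$. The degeneracy $s_i$ inserts
$1$ after $u^{n-i}$, and
\[
t_n(m\ot u^1\ot\dots\ot u^n)=
m_{(0)}u^1_+\ot u^2_+\ot\dots\ot u^n_+\ot u^n_-\cdots u^1_-m_{(-1)}.
\]
The cocyclic module is $C^n(U,M)=U^{\ot_Rn}\ot_RM$. Its cofaces insert $1$ in
front, apply $\Delta$ to one factor, or apply $\lambda$; so the cochain complex is
defined for any comodule. Its codegeneracies apply $\eps$ to one factor. Its
cocyclic operator is $u\ot z\ot m\mapsto(z\ot m_{(-1)}\ot m_{(0)})\star u$, for
$z\in U^{\ot n-1}$. We write $H$ for simplicial and $HC$ for cyclic (co)homology.
A morphism of (co)cyclic modules inducing an isomorphism on $H$ does so on $HC$
and on the periodic theory \cite{Lo}.

\subsection{Trace functors}
A \emph{trace} on ${}_U\Mod$ is a colimit preserving functor
$T:{}_U\Mod\to{}_\kk\Mod$ with natural maps $\tau_{X,Y}:T(X\ot Y)\to T(Y\ot X)$
such that
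\begin{equation}\label{hex}
\tau_{X\ot Y,Z}=\tau_{Y,Z\ot X}\,\tau_{X,Y\ot Z},\qquad\tau_{R,X}=\id,
\end{equation}
and also $\tau_{X,R}=\id$. The following is a covariant form of results in
\cite{HKS,KS,Ko}. We include a proof because we need it with no hypothesis on $U$.

\begin{proposition}\label{trace}
Let $M$ be a right $U$-module and $T_M=M\ot_U-$. The formula
\begin{equation}\label{tau}
\tau_{X,Y}(m\ot(x\ot y))=m_{(0)}\ot(y\ot m_{(-1)}x)
\end{equation}
is a bijection between aYD structures on $M$ and natural families satisfying
\eqref{hex}. For an aYD module, $\varsigma$ is colinear. The functor
$M\mapsto T_M$ is an equivalence from $\SaYD(U)$ to the category of traces.
\end{proposition}
\begin{proof}
Given a natural family, put $\lambda(m)=J_U^{-1}\tau_{U,U}(m\ot(1\ot1))$.
Naturality for the maps $U\to X$ and $U\to Y$ gives \eqref{tau}. Conversely, let
$\lambda:M\to U\ot_RM$ be $\kk$-linear. Then \eqref{tau} defines a natural family
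precisely when it respects the relations of $\ot_R$ and $\ot_U$. It suffices to
test these for $X=Y=U$ and $x=y=1$. After applying $J_U^{-1}$, they say that
$\lambda(M)\subseteq U\times M$ and $\lambda(mu)=\lambda(m)\cdot u$.

Evaluate the first condition in \eqref{hex} on $m\ot(1\ot1\ot1)$ and apply
$J_{U\ot U}^{-1}$: it becomes coassociativity. The second condition is
counitality. By \eqref{bim} the two bimodule structures on $M$ then agree. This
proves the bijection.

We have $\tau_{X,R}=\varsigma\ot X$, and
$\tau_{X\ot Y,R}=\tau_{Y,X}\tau_{X,Y}$ by \eqref{hex}. Hence
$\tau_{X,Y}\tau_{X\ot Y,R}=\tau_{Y\ot X,R}\tau_{X,Y}$. A module map commutes with
$\tau$ if and only if it is colinear, so $\varsigma$ is colinear. The last claim
now follows from the Eilenberg-Watts theorem.
\end{proof}

For $U=R^e$, the unit comodule $R$ is SaYD. Its trace is $\tr_RX=X/[R,X]$ with
the flip $\fl(x\ot y)=y\ot x$.

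\section{Monoidal Morita theory and the linking Hopf algebroid}

In this section we fix $\Psi$ as in Theorem~\ref{B}. Put $(R_1,U_1)=(R,U)$,
$(R_2,U_2)=(S,V)$ and $\cD={}_U\Comod$. For $X\in\cD$ write $X_1=X$ and
$X_2=\Psi X$. Each $X\mapsto X_i$ is a monoidal equivalence onto
${}_{U_i}\Comod$. As a functor to $R_i$-bimodules it is faithful, reflects
isomorphisms and preserves colimits. The indices $i,j,l$ range over $\{1,2\}$.

\subsection{The linking bialgebroid}
For a left $R_j$-module $N$, let $G_j(N)\in\cD$ correspond to the cofree comodule
$U_j\ot_{R_j}N$. Then $A_j=G_j(R_j)$ is an algebra in $\cD$, so
\[
W_{ij}:=(A_j)_i
\]
is an algebra with a unit map $s:R_i\to W_{ij}$, and $W_{jj}=U_j$. The coinvariant
elements $t(r)\in U_j$ are morphisms from the unit object to $A_j$. Their $i$-th
components give an algebra map $t:R_j^o\to W_{ij}$, whose image commutes with that
of $s$. Preservation of colimits gives $G_j(N)_i=W_{ij}\ot_{R_j}N$. The coaction
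of $X_j$ is a morphism $\eta^j_X:X\to G_j(X_j)$. We denote its components by
\[
\lambda^{ij}:X_i\to W_{ij}\ot_{R_j}X_j,\quad x\mapsto x_{(-1)}\ot x_{(0)},
\]
and write $\Delta^{ijl}:W_{il}\to W_{ij}\ot_{R_j}W_{jl}$ for the case $X=A_l$.

\begin{lemma}\label{link}
The maps $\lambda^{ij}$ satisfy \eqref{co1} and \eqref{co2}. Moreover
\begin{equation}\label{coass}
(\Delta^{ijl}\ot\id)\lambda^{il}=(\id\ot\lambda^{jl})\lambda^{ij},\qquad
(\eps\ot\id)\lambda^{ii}=\id,\qquad(\id\ot\eps)\Delta^{ijj}=\id.
\end{equation}
\end{lemma}
\begin{proof}
The first identity in \eqref{co1} says that $\lambda^{ij}$ is a bimodule map. The
first in \eqref{coass} is naturality of $\lambda^{ij}$ with respect to $\eta^l_X$,
and the second is the counit axiom of $X_i$.

Each remaining identity is the $i$-th component of an equation between morphisms
in $\cD$ whose $j$-th component is known to hold. This is clear except for the
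product formula in \eqref{co2}. For that, let
$\theta:X\ot G_j(Y_j)\to G_j(X_j\ot Y_j)$ be the morphism with $j$-th component
$x\ot w\ot y\mapsto x_{(-1)}w\ot x_{(0)}\ot y$. For fixed $y$, its restriction to
$X\ot A_j$ is the composite of $\eta^j_X\ot A_j$, the multiplication
$G_j(X_j)\ot A_j\to G_j(X_j)$, and $G_j(-\ot y)$. So $\theta_i$ is given by the
same formula. The required equation is $\eta^j_{X\ot Y}=\theta\,(X\ot\eta^j_Y)$.
\end{proof}

Put $B=R_1\times R_2$ and let $W=\prod_{i,j}W_{ij}$ be the product algebra, with
$s$ and $t$ defined componentwise. Then
$W\ot_BW=\bigoplus_{i,j,l}W_{ij}\ot_{R_j}W_{jl}$. Let $\Delta=\sum\Delta^{ijl}$,
and let $\eps$ be the counit of $U_j$ on $W_{jj}$ and zero on $W_{12}$ and
$W_{21}$. By Lemma~\ref{link}, and by naturality of $\lambda^{ij}$ for the
multiplication of $A_l$ and for the morphisms $t(r)$, the pair $(B,W)$ is a left
bialgebroid. Every $X\in\cD$ gives a $W$-comodule $\hat X=X_1\oplus X_2$ with
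$\lambda=\sum\lambda^{ij}$. The projections $(B,W)\to(R_j,U_j)$ and
$\hat X\to X_j$ respect all structure maps.

\subsection{The left Hopf structure}
The following purity property replaces flatness.

\begin{lemma}\label{pure}
For every left $R_j$-module $N$, the map $N\to W_{ij}\ot_{R_j}N$,
$n\mapsto1\ot n$, is injective. Hence $W_{ij}\ot_{R_j}-$ reflects isomorphisms.
\end{lemma}
\begin{proof}
The element $1\ot n\in U_j\ot N$ defines a morphism $f$ from the unit object to
$G_j(N)$, with $f_i(1)=1\ot n$. If this vanishes then $f_i=0$, so $f_j=0$.
Applying $\eps$ gives $n=0$. Thus the functor reflects injectivity. It is right
exact and kills no nonzero module, so it also reflects surjectivity.
\end{proof}

\begin{proposition}\label{Hopf}
The bialgebroid $(B,W)$ is left Hopf.
\end{proposition}
\begin{proof}
Let $W'$ be $W$ with the bimodule structure $b\cdot w\cdot b'=t(b')wt(b)$. The
Galois map of a left $W$-module $Z$ is the $B$-bimodule map
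\[
\beta_Z:Z\ot_BW'\to W'\ot_BZ,\qquad z\ot w\mapsto w_{(1)}\ot w_{(2)}z,
\]
and coassociativity gives $\beta_{Y\ot Z}=(\beta_Y\ot Z)(Y\ot\beta_Z)$. We must
show that $\beta_Z$ is bijective for $Z=W_{ij}$.

Suppose first that $W$ acts on $Z$ through $W_{jj}$. The Galois map of $Z$ over
$U_j$ is colinear, so it is an isomorphism $A_j\ot_{R_j^o}Z\to G_j(Z)$ in $\cD$.
Its restriction to the copy of $A_j$ given by $z\in Z$ is
$G_j(u\mapsto uz)\,\eta^j_{A_j}$. Hence its two components are the two summands of
$\beta_Z$, and $\beta_Z$ is bijective.

Now let $Z=W_{ij}$ and $Y=W_{ji}$. Omitting the signs $\ot_B$, consider
\[
ZYZW'\xrightarrow{\ f=ZY\beta_Z\ }ZYW'Z\xrightarrow{\ g=Z\beta_YZ\ }
ZW'YZ\xrightarrow{\ h=\beta_ZYZ\ }W'ZYZ.
\]
The algebra $W$ acts on $YZ$ through $W_{jj}$, and on $ZY$ through $W_{ii}$. So
$gf=Z\beta_{YZ}$ and $hg=\beta_{ZY}Z$ are bijective. It follows that $g$ is
bijective, and then so is $f$. By Lemma~\ref{pure}, applied twice, $\beta_Z$ is
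bijective.
\end{proof}

The projections $W\to U_j$ commute with the Galois maps, and therefore with
$u\mapsto u_+\ot u_-$.

\subsection{Descent}

\begin{lemma}\label{exact}
Let $L$ be a right $R_i$-module and $N$ a left $R_l$-module. The complexes
\begin{gather}
0\to N\to W_{jl}\ot N\to W_{jj}\ot W_{jl}\ot N\to\cdots,\label{I}\\
0\to L\ot W_{il}\ot N\to L\ot W_{ij}\ot W_{jl}\ot N\to
L\ot W_{ij}\ot W_{jj}\ot W_{jl}\ot N\to\cdots\label{II}
\end{gather}
are exact. Here \eqref{I} is $C^\bullet(U_j,G_l(N)_j)$ augmented by
$n\mapsto1\ot n$, and the differential of \eqref{II} is the alternating sum of the
coproducts with middle index $j$.
\end{lemma}
\begin{proof}
Put $K=R_l^o$ and $P=W_{jl}$, and consider $t:K\to P$. By Lemma~\ref{pure},
$Y\to Y\ot_KP$ is injective for every right $K$-module $Y$. A standard argument
shows that the Amitsur complex
\[
0\to Y\to Y\ot_KP\to Y\ot_KP\ot_KP\to\cdots
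\]
is then exact. Namely, after applying $-\ot_KP$ it is contracted by multiplying
the last two factors. So the class $\bar y$ of a cocycle, in the cokernel of the
preceding differential, satisfies $\bar y\ot1=0$. Hence $\bar y=0$.

For $a^p\in P$ put $[\,]=1_{jl}$ and
$[a^1|\cdots|a^n]=1_{jj}\ot a^1[a^2|\cdots|a^n]$, with $W$ acting diagonally.
Iterating Proposition~\ref{Hopf} gives, for $n\geq1$, left $W$-linear isomorphisms
\[
W_{il}\ot_KP^{\ot_Kn}\to W_{ij}\ot W_{jj}^{\ot n-1}\ot W_{jl},\qquad
w\ot a^1\ot\dots\ot a^n\mapsto w\big(1_{ij}\ot a^1[a^2|\cdots|a^n]\big).
\]
For $n=0$ take the identity of $W_{il}$. The coproducts are left $W$-linear and
send $1$ to $1\ot1$. So inserting $1$ after a factor on the left corresponds to
applying the coproduct to that factor on the right. By left linearity we may apply
$L\ot_{R_i}-\ot_{R_l}N$. This identifies \eqref{II} with the Amitsur complex of
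$Y=L\ot W_{il}\ot N$. For $i=j$, inserting $1$ in front corresponds to
$1_{jj}\ot-$. This identifies \eqref{I} with the Amitsur complex of $Y=N$.
\end{proof}

\begin{lemma}\label{equal}
Let $X\in\cD$. The map $L\ot\lambda^{ij}$ is injective for every right
$R_i$-module $L$. The image of $\lambda^{ij}$ is the equaliser of
$\Delta^{ijj}\ot\id$ and $\id\ot\lambda^{jj}$ on $W_{ij}\ot X_j$.
\end{lemma}
\begin{proof}
We have $(\id\ot\lambda^{ji})\lambda^{ij}=(\Delta^{iji}\ot\id)\lambda^{ii}$. The
right side stays injective under $L\ot-$, by \eqref{II} and the counit axiom. This
proves the first claim.

The image lies in the equaliser by \eqref{coass}. Conversely, let $\xi$ lie in the
equaliser and put $\xi'=(\id\ot\lambda^{ji})\xi$. By \eqref{coass}, $\xi'$ is a
cocycle in \eqref{II} for $l=i$, $L=R_i$ and $N=X_i$. So
$\xi'=(\Delta^{iji}\ot\id)\zeta$ with $\zeta\in W_{ii}\ot X_i$. Again by
\eqref{coass},
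\[
(\Delta^{iji}\ot\id\ot\id)(\Delta^{iii}\ot\id-\id\ot\lambda^{ii})\zeta
=(\id\ot\Delta^{jii}\ot\id-\id\ot\id\ot\lambda^{ii})\xi'=0.
\]
The leftmost map is injective by \eqref{II}. Thus
$(\Delta^{iii}\ot\id)\zeta=(\id\ot\lambda^{ii})\zeta$, and $\zeta=\lambda^{ii}x$
for $x=(\eps\ot\id)\zeta$. Now $\lambda^{ij}x$ and $\xi$ have the same image
$\xi'$ under the injective map $\id\ot\lambda^{ji}$, so they are equal.
\end{proof}

\subsection{Transport of coefficients}

\begin{proposition}\label{transport}
Let $M\in\cD$ and fix $j$. Restriction is a bijection from the right $W$-actions
making $\hat M$ SaYD to the right $U_j$-actions making $M_j$ SaYD. For a morphism
$f$ in $\cD$ between two such objects, $\hat f$ is $W$-linear if and only if $f_j$
is $U_j$-linear.
\end{proposition}
\begin{proof}
If $\hat M$ is SaYD, its bimodule structure forces $W$ to act on $M_j$ through
$U_j$. Applying the projections shows that $M_j$ is SaYD. Moreover, the injection
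\[
\iota=\lambda^{1j}\oplus\lambda^{2j}:\hat M\to W\times M_j
\]
is $W$-linear, since it is $\lambda$ followed by a projection. The action on its
target depends only on the action on $M_j$. This gives uniqueness and the claim
about morphisms.

Conversely, let $M_j$ be SaYD, and regard it as a right $W$-module. The units
$1_{il}$ are central idempotents of $W$. So the decompositions of $W\times M_j$
and $W\times W\times M_j$ according to indices are decompositions of $W$-modules.
One summand of the former is $U_j\times M_j$. Hence
$\lambda^{jj}:M_j\to W\times M_j$ is $W$-linear. By Lemma~\ref{lin}, the two maps
\[
\textstyle\bigoplus_i\Delta^{ijj}\ot\id,\quad\id\ot\lambda^{jj}\ :\
W\times M_j\to W\times W\times M_j
\]
are $W$-linear. Their equaliser is $\iota(\hat M)$ by Lemma~\ref{equal}. So there
is an action on $\hat M$ making $\iota$ linear. It extends the action on $M_j$,
and it induces the given bimodule structure by \eqref{bim}.

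We have $(W\ot\iota)\lambda=(\Delta\ot\id)\iota$. The right side is $W$-linear.
The map $W\ot\iota$ is $W$-linear on $W\times\hat M$ by Lemma~\ref{lin}, and
injective by Lemma~\ref{equal}. So $\lambda$ is $W$-linear, and $\hat M$ is aYD.
Finally, $\varsigma$ is colinear by Proposition~\ref{trace}, and is the identity
on $M_j$. Thus $\iota\varsigma=\iota$, and $\hat M$ is stable.
\end{proof}

\section{Morita invariance in Hopf-cyclic (co)homology}

\subsection{The homology case}
Let $T$ be a trace and $C$ a comonoid in ${}_U\Mod$. Number the factors of
$C^{\ot n+1}$ from right to left by $0,\dots,n$. Then $Z_n(T,C)=T(C^{\ot n+1})$
is a cyclic module: $d_i$ and $s_i$ apply the counit and the coproduct to the
factor $i$, and $t_n=\tau_{C,C^{\ot n}}$.

\begin{lemma}\label{cyc}
There is a natural isomorphism of cyclic modules
$C_\bullet(U,M)\simeq Z_\bullet(T_M,U)$.
\end{lemma}
\begin{proof}
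Put $[\,]=1$ and $[u^1|\cdots|u^n]=1\ot u^1[u^2|\cdots|u^n]$. The map
$m\ot u^1\ot\dots\ot u^n\mapsto m\ot[u^1|\cdots|u^n]$ is an iterated Galois map,
hence bijective. It respects faces and degeneracies because $\eps$ and $\Delta$
are $U$-linear and unital. By \eqref{S1} we have $ux\ot v=u_+(x\ot u_-v)$, so by
induction
\[
u^1[u^2|\cdots|u^n]\ot v=u^1_+[u^2_+|\cdots|u^n_+|u^n_-\cdots u^1_-v].
\]
Taking $v=m_{(-1)}$ shows that the map respects $t_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Proposition~\ref{trace}, the rule $T_{\Phi_*M}=T_M\Phi^{-1}$ defines an
equivalence $\Phi_*$. Let $D$ be the comonoid $\Phi^{-1}(V)$. By Lemma~\ref{cyc},
the inclusions into the comonoid $U\oplus D$ give cyclic maps
\[
C_\bullet(U,M)\longrightarrow Z_\bullet(T_M,U\oplus D)\longleftarrow
C_\bullet(V,\Phi_*M).
\]
We show that they are chain homotopy equivalences; compare \cite[\S3]{Sh}.

Let $C,C'$ be comonoids. Any $U$-linear map $f:C\to C'$ with $\eps f=\eps$ induces
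a chain map $T_M(f^{\ot\bullet+1})$. For two such maps $f,g$, put
\[
h_i=T_M(g^{\ot n+1-i}\ot f^{\ot i+1})\,s_i,\qquad0\leq i\leq n.
\]
Then $d_ih_j=h_{j-1}d_i$ for $i<j$, $d_ih_i=d_ih_{i-1}$ for $0<i\leq n$, and
$d_ih_j=h_jd_{i-1}$ for $i>j+1$. Also $d_0h_0=T_M(g^{\ot n+1})$ and
$d_{n+1}h_n=T_M(f^{\ot n+1})$. So $\sum(-1)^ih_i$ is a homotopy between the two
chain maps.

The modules $U$, $D$ and $U\oplus D$ are projective, with surjective counits.
Hence there are counit preserving maps between any two of them, in both
directions. By the above, the induced chain maps are homotopy inverse to each
other.
\end{proof}

\subsection{The cohomology case}

\begin{proof}[Proof of Theorem~\ref{B}]
Proposition~\ref{transport}, used for $j=1$ and $j=2$, gives the equivalence
$\Psi_\sharp:M_1\mapsto M_2$. The projections respect all structure maps, so they
give morphisms of cocyclic modules
\[
C^\bullet(U,M)\longleftarrow C^\bullet(W,\hat M)\longrightarrow
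C^\bullet(V,\Psi_\sharp M).
\]
We claim that $\pi_X:C^\bullet(W,\hat X)\to C^\bullet(U_j,X_j)$ is a
quasi-isomorphism for every $X\in\cD$.

Let first $X=G_l(N)$, so that $\hat X=W\ot_BN$. Both complexes are augmented by
$N$, compatibly with $\pi_X$. The first augmented complex is contracted by
applying $\eps$ to the last factor $W$. The second is \eqref{I}. So the claim
holds in this case.

In general put $GX=G_1(X_1)\oplus G_2(X_2)$ and $\eta=(\eta^1,\eta^2):X\to GX$.
Alternating sums of insertions of $\eta$ give a complex
\[
0\to X\to GX\to G^2X\to\cdots
\]
in $\cD$. Its image under $X\mapsto\hat X$ is the cobar resolution of $\hat X$,
which is contractible as a complex of left $B$-modules. So it becomes exact under
each of the functors $X\mapsto C^p(W,\hat X)$ and $X\mapsto C^p(U_j,X_j)$. The
maps $\pi_{G^{q+1}X}$ form a morphism of first quadrant double complexes. Each of
them is a quasi-isomorphism by the first case, and hence so is $\pi_X$.
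\end{proof}

\subsection{\sM\ base change}
Let $F:{}_R\Mod_R\to{}_S\Mod_S$ be a monoidal equivalence. Schauenburg \cite{SchM}
constructs a left Hopf algebroid $(S,\tilde U)$, the \emph{base change} of
$(R,U)$, and a monoidal equivalence $\Phi:{}_U\Mod\to{}_{\tilde U}\Mod$ lifting
$F$. The base change of $R^e$ is $S^e$.

The functor $F$ also lifts to comodules, by their well-known description as a weak
centraliser. Coactions on a bimodule $X$ correspond to bimodule maps
$\chi^X_Z:X\ot_RZ\to Z\ot_RX$, natural in $Z\in{}_U\Mod$, with $\chi_R=\id$ and
$\chi_{Z\ot Z'}=(Z\ot\chi_{Z'})(\chi_Z\ot Z')$. The correspondence is
\[
\chi^X_Z(x\ot z)=x_{(-1)}z\ot x_{(0)},\qquad\lambda(x)=\chi^X_U(x\ot1),
\]
and $\chi^{X\ot Y}=(\chi^X\ot Y)(X\ot\chi^Y)$. Thus $(X,\chi)\mapsto(FX,F\chi)$ is
a monoidal equivalence $\Psi:{}_U\Comod\to{}_{\tilde U}\Comod$. We put
$F_*=\Phi_*$ and $F_\sharp=\Psi_\sharp$.

To compare these functors we describe right actions in similar terms. Let $M$ be a
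right $U$-module, $X$ a comodule, $Y$ a bimodule, and $f:X\ot_RY\to M$ a bimodule
map. By \eqref{co1},
\[
f^\flat(y\ot x)=f(x_{(0)}\ot y)\,x_{(-1)}
\]
defines a bimodule map $Y\ot_RX\to M$. The operation $\flat$ determines the
action. Indeed, let $X=U$, let $Y$ consist of the left $R$-linear maps $U\to M$,
and let $f$ be evaluation. Then $f^\flat(\eps(-)m\ot u)=mu$.

\begin{lemma}\label{flat1}
For the action on $F_\sharp M$ one has $(Ff)^\flat=F(f^\flat)$.
\end{lemma}
\begin{proof}
Let $P=F(R\ot_\kk R)$. We regard it as an $(S,R)$-bimodule, with right action
induced by the bimodule endomorphisms $a\ot b\mapsto ar\ot b$. Since $F$ is
monoidal and preserves colimits, every bimodule $X$ has an isomorphism
\[
\kappa_X:FX\ot_SP\simeq F(X\ot_\kk R)\simeq P\ot_RX.
\]
It is natural in $X$, unital, and satisfies
$\kappa_{X\ot Y}=(\kappa_X\ot Y)(FX\ot\kappa_Y)$.

Let $W$ be the linking Hopf algebroid of $\Psi$, so that $W_{21}=F(U)$. Put
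$wp=(P\ot\eps)\kappa_U(w\ot p)$. This is an action of $W_{21}$, because $\kappa$
is multiplicative and $\eps(uu')=\eps(us(\eps u'))$. Naturality for the morphisms
$t(r)$ shows that it induces the given bimodule structure on $P$. If $X$ is a
comodule, naturality for its coaction gives
$\kappa_X(x\ot p)=x_{(-1)}p\ot x_{(0)}$.

Put $g=Ff$, and take $x\in FX$, $y\in FY$ and $p\in P$. Write
$\kappa_X(x\ot p)=p'\ot x'$ and $\kappa_Y(y\ot p')=p''\ot y'$. We compute with the
trace $\hat M\ot_W-$:
\begin{align*}
J_P\,\kappa_M\big(g^\flat(y\ot x)\ot p\big)
&=\tau_{P,W}\big(g^\flat(y\ot x)\ot(p\ot1)\big)\\
&=\tau_{P,W}\big(g(x'_{(0)}\ot y)\ot(p'\ot x'_{(-1)})\big)\\
&=f(x'_{(0)(0)}\ot y')\ot\big(x'_{(-1)}\ot x'_{(0)(-1)}p''\big)\\
&=f^\flat(y'\ot x')\ot(1\ot p'').
\end{align*}
Here $x'$ is coacted on by $\lambda^{12}$ and then by $\lambda^{21}$. The second
and fourth equalities use \eqref{coass}, and the third uses naturality of $\kappa$
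for $f$. It follows that
\[
\kappa_M(g^\flat\ot P)=(P\ot f^\flat)\kappa_{Y\ot X}=\kappa_M(F(f^\flat)\ot P).
\]
The functor $-\ot_SP$ is faithful on $S$-bimodules, since it corresponds under $F$
to $-\ot_\kk R$. So $g^\flat=F(f^\flat)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The isomorphisms are those of Theorems \ref{A} and \ref{B}. For $U=R^e$ we have
$F_\sharp R=S$, with trace $\tr_S$, whereas $F_*R$ has trace $\tr_RF^{-1}$. So if
$F_*\simeq F_\sharp$ for $U=R^e$, then $F$ preserves traces.

Conversely, fix an isomorphism of traces $\tr_SF\simeq\tr_R$. For
$M\in\SaYD(U)$ consider the projections
\[
q_Z:\tr_R(M\ot_RZ)=M\ot_{R^e}Z\to T_M(Z).
\]
They are obtained by applying $T_M$ to the counit $U\ot_{R^e}Z\to Z$. As $\Phi$
lifts $F$, it is compatible with the induction functors and their counits. So,
naturally in the bimodule $X$,
\[
\tr_S(F_*M\ot FX)\simeq\tr_R(M\ot X)\simeq\tr_S(FM\ot FX).
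\]
This identifies $F_*M$ with $FM$ as a bimodule, in such a way that the maps $q$
for $U$ and for $\tilde U$ correspond. By the definitions,
\begin{align*}
\tau_{Z,Z'}\,q_{Z\ot Z'}&=q_{Z'\ot Z}\circ\fl\circ\tr_R(\chi^M_Z\ot Z'),\\
q_Z\circ\tr_R(f^\flat\ot Z)&=
q_Z\circ\tr_R(f\ot Z)\circ\fl^{-1}\circ\tr_R(Y\ot\chi^X_Z),
\end{align*}
where $\fl$ moves the first of three factors to the end. The first equation
determines $\chi^M_Z$: take $Z'=U$ and use $J_Z$. The second determines
$f^\flat$: take $Z=U$. The same holds over $\tilde U$, and all other terms of the
two equations correspond under $F$. Therefore $F_*M$ is the comodule $\Psi M$, and
its action satisfies $(Ff)^\flat=F(f^\flat)$. Up to isomorphism, every map to
which $\flat$ applies over $\tilde U$ has the form $Ff$. By Lemma~\ref{flat1}, the
action is that of $F_\sharp M$.
\end{proof}

\section{Applications and examples}

\subsection{Equivalences that preserve traces}

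\begin{proposition}\label{cases}
A \sM\ equivalence $F$ preserves traces in each of the following cases.
\begin{enumerate}
\item It comes from a Morita context.
\item It is $X\mapsto X\ot_\kk A$, where $A$ is an Azumaya algebra and
$S=R\ot_\kk A$.
\item The ring $\kk$ is a field. More generally, $\operatorname{Pic}(\kk)=0$ and
$R,S$ are faithfully flat over $\kk$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (1) we have $FX=P\ot_RX\ot_RQ$, and the isomorphism is
$p\ot x\ot q\mapsto(qp)x$. In (2) use the reduced trace $A/[A,A]\simeq\kk$.

For (3), the zero algebra being trivial, assume faithful flatness. Left
$R^e$-comodules are descent data for $\kk\to R$, and an SaYD module over $R^e$ is
determined by its comodule structure. By faithfully flat descent and
Proposition~\ref{trace}, every trace on ${}_R\Mod_R$ is $\tr_R\ot_\kk N$ for a
$\kk$-module $N$, unique up to isomorphism. Write $\tr_SF\simeq\tr_R\ot N$ and
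$\tr_RF^{-1}\simeq\tr_S\ot N'$. Then $N\ot N'\simeq\kk$, so $N\simeq\kk$.
\end{proof}

In case (1), $F_*M\simeq F_\sharp M$ is $P\ot_RM\ot_RQ$, with the action and the
coaction transported along the Morita context. This is the module $\tilde M$ of
\cite[\S3.3]{EK}, so we recover the main theorem of that paper.

\begin{example}\label{cross}
Let $\kk$ be a field and $R=\kk\times\kk$. The algebra $U=M_2(\kk)$ of the pair
groupoid is a left Hopf algebroid over $R$, and ${}_U\Mod\simeq{}_\kk\Mod$
monoidally. Its simple SaYD module is $R$, and $HC^0(U,R)=\kk^2$, whereas
$HC^0(\kk,\kk)=\kk$. Dually, ${}_{R^e}\Comod\simeq{}_\kk\Comod$ monoidally, but
$HC_0(R^e,R)=\kk^2$ and $HC_0(\kk,\kk)=\kk$. So cohomology is not an invariant of
the module category, nor homology of the comodule category.
\end{example}

\subsection{Cyclic homology of algebras is not \sM\ invariant}
We now prove Theorem~\ref{D}. Tensor products of algebras are taken over
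$\FF=\FF_2$. We construct an algebra $A$ whose bimodules carry a canonical
automorphism, and an algebra $E$ whose bimodules carry a canonical grading. We
then twist $A\ot E$ by the two together.

\subsubsection{The algebra $A$}
A \emph{$d$-algebra} \cite{Ve,Kau} is an $\FF$-algebra with a derivation $d$ such
that $d^2=0$ and $[a,b]=da\,db$. In it, $\ker d$ is central and $(da)^2=0$. These
are the commutative algebras in the category of $\FF[d]/(d^2)$-modules with the
symmetry $a\ot b\mapsto b\ot a+db\ot da$. So the tensor product of two
$d$-algebras, with
\[
(a\ot b)(a'\ot b')=aa'\ot bb'+a\,da'\ot db\,b',
\]
is again a $d$-algebra. A basic example is $P_g=\FF[g,dg]/((dg)^2)$.

\begin{lemma}\label{Aexists}
There is a $d$-algebra $A$ with elements $a_i,b_i,a'_i,b'_i$ $(1\leq i\leq3)$, $c$
and $h$ such that $z=\sum a_i\,db_i$, $z'=\sum a'_i\,db'_i$ and $\nu=zz'\,dc$
satisfy
\[
dz=dz'=0,\qquad dc=zz'c^2,\qquad c^3=0,\qquad\nu\,dh\neq0.
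\]
\end{lemma}
\begin{proof}
The $d$-algebra $\bigotimes_i(P_{a_i}\ot P_{b_i})$ is free over the central
exterior algebra $\Omega$ on the $da_i$ and $db_i$, with a basis containing $1$.
Put $\omega_i=da_i\,db_i$. Then $dz=\omega:=\sum\omega_i$, and
\[
z^2=\sum_{i<j}[a_i,a_j]\,db_i\,db_j=
\omega_1\omega_2+\omega_1\omega_3+\omega_2\omega_3.
\]
Adding the coefficients of these three monomials defines a functional on $\Omega$.
It vanishes on $\omega\Omega$ and takes the value $1$ on $z^2$. So in the quotient
$A_0$ by $\omega$ we have $dz=0$ and $z^2\neq0$.

Let $A'=A_0\ot A_0\ot P_h$, with primed generators in the second factor. In it,
$z^2z'^2dh\neq0$. Let $C=P_c/(c^3,c^2dc)$, with basis $1,c,c^2,dc,c\,dc$. The
element $\rho=dc+zz'c^2$ of $A'\ot C$ lies in $\ker d$. The ideal it generates is
spanned over $A'$ by $\rho$ and $c\,dc$. Hence $A=(A'\ot C)/(\rho)$ is a free left
$A'$-module on $1,c,c^2$, and $\nu\,dh=z^2z'^2dh\,c^2\neq0$.
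\end{proof}

Put $\kk_1=\ker d\subseteq A$ and $H=A/[A,A]$. Then $\nu\in\kk_1$ and $\nu^2=0$.
Since $[A,A]\subseteq\ker d$ and $d(\nu h)\neq0$, we have
\begin{equation}\label{nuH}
\nu H\neq0.
\end{equation}

\begin{lemma}\label{sigma}
Every $\kk_1$-central $A$-bimodule $X$ has a $\kk_1$-linear bijection $\sigma_X$,
natural in $X$, such that $\sigma_{X\ot_AY}=\sigma_X\ot\sigma_Y$ and
$\sigma_A(1)=1$. The algebra automorphism $\sigma_A$ acts on $H$ as $1+\nu$.
\end{lemma}
\begin{proof}
For $r,r'\in A$, the elements $dr$, $dr'$ and $d(rr')$ lie in $\kk_1$. Hence
$dr\,[r',\xi]=dr'\,[r,\xi]$ for $\xi\in X$. Put $\partial\xi=\sum a_i[b_i,\xi]$
and $\partial'\xi=\sum a'_i[b'_i,\xi]$. It follows that
\begin{equation}\label{comm}
z'[r,\xi]=dr\,\partial'\xi,\qquad\text{and therefore}\qquad
D:=z'\partial=z\partial'.
\end{equation}
In $X\ot_AY$ we have
\[
D(\xi\ot\eta)-D\xi\ot\eta-\xi\ot D\eta=z'\sum[a_i,\xi]\ot[b_i,\eta]
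=\partial'\xi\ot\Big[\sum da_i\,b_i,\eta\Big].
\]
This is zero, because $d(\sum da_i\,b_i)=dz=0$.

Define $\sigma_X\xi=\xi+c\,D\xi$. It is bijective because $z'\in\kk_1$ is
nilpotent. By the Leibniz rule just proved,
\[
\sigma\xi\ot\sigma\eta-\sigma(\xi\ot\eta)
=z'\big([c,\xi]+c(D\xi)c\big)\ot\partial\eta.
\]
By \eqref{comm}, $z'[c,\xi]=zz'c^2\partial'\xi=z'c^2D\xi$. Applying this to $D\xi$
and using $c^3=0$ gives $z'c(D\xi)c=z'c^2D\xi$. So the difference vanishes.

On $A$ we have $\partial r=z\,dr$, and thus
\[
\sigma r=r+zz'c\,dr=(1+\nu)r+z'\partial(cr).
\]
Modulo $[A,A]$ we have $\partial r'\equiv\sum[a_i,b_i]r'=dz\,r'=0$ for all $r'$.
This proves the last claim.
\end{proof}

In particular $\sigma(a\xi a')=\sigma(a)\sigma(\xi)\sigma(a')$ for $a,a'\in A$.

\subsubsection{The algebra $E$}
Consider the commutative rings
\[
L=\FF[x^{\pm1},y^{\pm1},e]/(e^2-e),\quad\kk_2=\FF[x,y,xye],\quad
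K_1=\kk_2[x^{-1}],\quad K_2=\kk_2[y^{-1}],
\]
and put $K=K_1\times K_2$. A $\kk_2$-central $K$-bimodule $X$ splits into four
corners $X_{ij}$. Both $x$ and $y$ are invertible on $X_{12}$ and $X_{21}$, so
these are $L$-modules. We grade $X$ by placing $eX_{12}$ in degree $1$, $eX_{21}$
in degree $-1$, and the other four summands in degree $0$. This grading is natural
in $X$. It is compatible with $\ot_K$, because $xye$ and $xy$ pass through the
tensor sign. In particular, $eX_{ij}\ot(1-e)Y_{ji}$ and $(1-e)X_{ij}\ot eY_{ji}$
vanish for $i\neq j$.

Let $E$ be the $\kk_2$-algebra
\[
E=\begin{pmatrix}K_1\oplus(L/K_1)uv&Lu\\ Lv&K_2\oplus(L/K_2)vu\end{pmatrix}.
\]
Here $fu\cdot f'v=\overline{ff'}uv$ and $f'v\cdot fu=\overline{ff'}vu$, and words
of length at least three in the symbols $u,v$ vanish. It contains $K$, so it is
graded as above. Clearly $E=xE+yE$.

\subsubsection{The twist}
Put $\kk=\kk_1\ot\kk_2$ and $R=A\ot E$. Every $\kk$-central $R$-bimodule $X$ has
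a grading, coming from $K$, and a bijection $\sigma_X$, coming from $A$. By
naturality, $\sigma_X$ commutes with both actions of $E$ and preserves the
grading. Let $S$ be $R$ with the product $r*r'=r\,\sigma^{|r|}(r')$. Let $FX$ be
$X$ with the actions $r*\xi=r\,\sigma^{|r|}(\xi)$ and
$\xi*r=\xi\,\sigma^{|\xi|}(r)$.

\begin{lemma}\label{twist}
The functor $F:{}_R\Mod_R\to{}_S\Mod_S$ is a \sM\ equivalence over $\kk$.
\end{lemma}
\begin{proof}
Let $\mathcal V$ be the monoidal category of graded $\kk$-modules with an
automorphism $\sigma$ of degree zero. The maps
$\xi\ot\eta\mapsto\xi\ot\sigma^{|\xi|}\eta$ make the identity functor a monoidal
automorphism of $\mathcal V$, which takes $R$ to $S$. It induces a monoidal
isomorphism between $R$-bimodules and $S$-bimodules in $\mathcal V$. The canonical
grading and $\sigma$ are compatible with $\ot_R$, so $F$ is a monoidal functor.

We construct its inverse. An $S$-bimodule $Y$ is a graded $S$-bimodule for the
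grading coming from $K\subseteq S$. Let $Y'$ be the $A$-bimodule obtained by
keeping the left action and setting $\eta a=\eta*\sigma^{-|\eta|}(a)$. Equip $Y$
with $\sigma_{Y'}$. Let $b\in E$ have degree $n$, so that $b*a=\sigma^n(a)*b$.
Then $\eta\mapsto\eta*b$ and $\eta\mapsto b*\sigma_{Y'}^{-n}\eta$ are bimodule
endomorphisms of $Y'$. By naturality, $\sigma_{Y'}$ commutes with both actions of
$b$. So $Y$ is an $S$-bimodule in $\mathcal V$.

Untwisting it gives an $R$-bimodule whose underlying $A$-bimodule is $Y'$ and
whose underlying $K$-bimodule is $Y$. Its canonical grading and automorphism are
therefore the ones just used, so $F$ takes it to $Y$. If $Y=FX$, then $Y'=X$ as an
$A$-bimodule, and the construction returns $X$.
\end{proof}

\subsubsection{The cyclic homology in degree zero}

\begin{proof}[Proof of Theorem~\ref{D}]
Put $\Lambda=\FF[\nu]/(\nu^2)$. For a $\Lambda[x,y]$-module $N$ let $N^\nu$ be the
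kernel of $\nu$, and consider the property
\begin{equation}\label{div}
N^\nu=xN^\nu+yN^\nu.
\end{equation}
It passes to direct summands. It holds for $HC_0(R)=H\ot E/[E,E]$, since
$E=xE+yE$. We show that it fails for $HC_0(S)=S/[S,S]$.

The algebra $S$ is also graded by word length in $u,v$. The part of length two of
$HC_0(S)$ is the quotient of
\[
(H\ot L/K_1)uv\oplus(H\ot L/K_2)vu
\]
by the commutators $[a\ot fu,a'\ot f'v]$. We may assume that $f,f'$ both lie in
$(1-e)L$, and put $n=0$, or both lie in $eL$, and put $n=1$. The commutator is
then
\[
a\sigma^n(a')\ot ff'uv-a'\sigma^{-n}(a)\ot ff'vu.
\]
By Lemma~\ref{sigma}, in $H$ we have
$a'\sigma^{-n}(a)=\sigma^{-n}(a\sigma^n(a'))=(1+\nu)^na\sigma^n(a')$. So the part
of length two is
\[
(H\ot L)\big/\big(H\ot K_1+(1+\nu e)(H\ot K_2)\big).
\]
By \eqref{nuH}, the $\Lambda$-module $H$ has a direct summand $\Lambda$. Hence
\[
Q=(\Lambda\ot L)\big/\big(\Lambda\ot K_1+(1+\nu e)(\Lambda\ot K_2)\big)
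\]
is a direct summand of the $\Lambda[x,y]$-module $HC_0(S)$.

This module is bigraded by the degrees in $x$ and $y$. The ring $K_1$ is spanned
by the $x^iy^j$ with $j\geq0$ and the $x^iy^je$ with $j\geq1$, and symmetrically
for $K_2$. So
\[
Q_{0,0}=(\Lambda\oplus\Lambda e)/(\Lambda+\Lambda(1+\nu e))\simeq\FF,\qquad
Q_{-1,0}\simeq Q_{0,-1}\simeq\Lambda.
\]
In the last two modules, the kernel of $\nu$ equals its image. So $x$ and $y$,
respectively, map these kernels into $\nu Q_{0,0}=0$. As
$Q_{0,0}^\nu\neq0$, property \eqref{div} fails for $Q$. Thus
$HC_0(R)\not\simeq HC_0(S)$, although $R$ and $S$ are \sM\ equivalent by
Lemma~\ref{twist}.

Finally, $HC^0(R^e,M)$ is the module of coinvariants of $M$. It equals
$\Hom_{\SaYD(R^e)}(R,M)$, because colinear maps are bimodule maps. By the Yoneda
lemma, an equivalence preserving $HC^0$ takes $R$ to $S$. It cannot preserve
$HC_0$ as well, since $HC_0(R^e,R)=HC_0(R)$ and $HC_0(S^e,S)=HC_0(S)$.
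\end{proof}

\begin{remark}
The construction relies on characteristic two. We do not decide whether every
\sM\ equivalence preserves traces when $2$ is invertible in $\kk$, nor whether the
condition on $\operatorname{Pic}(\kk)$ in Proposition~\ref{cases} is needed.
Theorems \ref{A}--\ref{C} do not depend on either question.
\end{remark}

\end{document}
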